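\documentclass{llncs}

\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\fa}{\forall}
\newcommand{\ex}{\exists}
\newcommand{\den}[1]{\llbracket #1 \rrbracket}
\newcommand{\ls}[1]{\overline{#1}}
\newcommand{\comp}{\mathbin{\Box}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}

\begin{document}

\title{Binding Logic: standard models and their size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that binding logic is complete for its \textit{standard}
models, where a binder is a functional on the set of all functions
over the domain. Dowek, Hardin and Kirchner conjectured this for
extensional theories. We need no hypothesis on the theory. We show
that each binding model is covered by a standard one, and we determine
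how much larger the cover may have to be: exactly for infinite models,
and up to a constant factor for finite models and atoms of bounded
size.
\end{abstract}

Binding logic \cite{DHK} is predicate logic in which function and
predicate symbols may bind variables. The most direct way to give a
meaning to a term $\Lambda x~t$ is to choose a set $A$, to let $t$
define a function from $A$ to $A$, and to apply to it a functional
defined on all such functions. We call the resulting models {\em
standard}. Dowek, Hardin and Kirchner put them aside because of the
extensionality scheme
$$(\fa x~(t = u)) \Rightarrow \Lambda x~t = \Lambda x~u$$
which does not follow from the axioms of equality. They introduced
{\em binding models}, in which functions are replaced by abstract
intensional functions and each binder denotes an infinite family of
operations. Their main theorem states that binding logic is sound and
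complete for these models. They conjectured that standard models
suffice when the theory has an extensionality scheme for each binder.

Under this hypothesis, completeness for standard models can in fact be
found in the work of Sch\"onbrunner \cite{Sch}, whose logic has
extensionality among its axioms. For operators binding a variable in a
proposition it goes back to Corcoran, Hatcher and Herring \cite{CHH}.
Other completeness theorems for binders use generalized Henkin models
\cite{PR}, choice operators taking syntax as an extra argument
\cite{Zach}, or restricted sets of valuations together with conditions
on the logic \cite{Obua}.

Our first result is that the hypothesis can be removed: standard
models are complete for {\em every} theory, including those that
refute extensionality. This does not contradict the objection above,
which supposes that $=$ denotes the identity. In binding logic, $=$ is
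an ordinary predicate symbol and may denote a coarser equivalence
relation. Two functions can then take equivalent values everywhere and
still be different. We shall see that the choice of a value within its
class leaves enough room to record all intensional information.

Our main result says how much room is needed. A {\em cover} of a
binding model $\cM$ is a standard model with a surjection onto the
domain $M_0$ of $\cM$ that preserves the denotation of terms and
propositions. Let $N$ be the number of elements of $M_0$ plus the
number of symbols of the language, and let $\ell(N)$ be the least
cardinal $s \geq 1$ such that $s^s \geq N$.
\begin{itemize}
\item If $N$ is infinite, $\cM$ has a cover with $\ell(N)$ points
above each element of $M_0$. This bound is optimal.
\item If $N$ is finite and atomic propositions have size at most $d$,
then $c_d\,\ell(N)$ points are enough, where $c_d$ depends on $d$
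only. This is optimal up to the constant. Thus, for a fixed finite
theory, a binding model with $m$ elements can be replaced by a
standard model with $O(m \log m / \log\log m)$ elements, and in general
by no fewer.
\item The bound $d$ cannot be dropped. Some theory has no finite
standard model, although it has a binding model with finitely many
intensional functions of each arity.
\end{itemize}

The proof begins with a translation into one-sorted predicate logic
that is a bijection on terms and on proofs. A model of the translated
language yields a standard model as soon as its polynomials are
determined by the functions they induce. The main step is to obtain
this property with few extra points. The difficulty is that these
points are themselves possible values of the free variables, so that
an operation cannot tell which of its arguments depend on a bound
variable. We solve it with a tournament of Erd\H{o}s \cite{Erdos}.

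\section{Binding logic}

We recall the syntax of \cite{DHK}. We write $\ls{x}$ for a finite
list of distinct variables.

\begin{definition}[Terms and propositions]
A {\em language} $\cL$ is a set of function and predicate symbols,
each having a {\em binding arity} $\langle k_1, \ldots, k_n \rangle$.
Variables are terms. If $f$ has this arity, $t_1, \ldots, t_n$ are
terms and $\ls{x}_i$ has length $k_i$, then
$$f(\ls{x}_1~t_1, \ldots, \ls{x}_n~t_n)$$
is a term or an {\em atom}, according as $f$ is a function or a
predicate symbol. The list $\ls{x}_i$ is bound in $t_i$. Propositions
are built from atoms with $\Rightarrow$, $\wedge$, $\vee$, $\bot$,
$\fa$ and $\ex$.
\end{definition}

An {\em expression} is a term or an atom. Everything is taken up to
renaming of bound variables, and $\theta e$ is the result of applying
the substitution $\theta$ to $e$ without capture. The rules of binding
logic are those of the classical sequent calculus, with this
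substitution in the quantifier rules. There is no rule for equality.
A {\em theory} is a set of closed propositions. When $\Gamma$ and
$\Delta$ are infinite, $\Gamma \vdash \Delta$ is provable if it is so
for some finite subsets.

\begin{definition}[Size]
The {\em size} of an expression is its number of occurrences of
symbols and variables, binding occurrences included. Throughout, $d$
is an integer at least $2$, or $\infty$. An expression is {\em small}
if its size is at most $d$, and a proposition is small if its atoms
are.
\end{definition}

\section{Binding models}

\begin{definition}[Binding model \cite{DHK}]
An {\em intensional functional structure} consists of sets
$M_0 \neq \emptyset, M_1, \ldots$, elements
${\bf 1}_p, \ldots, {\bf p}_p$ of $M_p$, and operations
$\Box : M_p \times M_q^p \rightarrow M_q$ such that
$${\bf i}_p \comp \ls{b} = b_i \qquad
a \comp \langle {\bf 1}_p, \ldots, {\bf p}_p \rangle = a \qquad
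(a \comp \ls{b}) \comp \ls{c} = a \comp (\ls{b} \comp \ls{c})$$
where $\ls{b} \comp \ls{c}$ is taken componentwise. A {\em binding
model} has in addition a function
$\hat{P} : \prod_i M_{k_i} \rightarrow \{0,1\}$ for each predicate
symbol, and functions $\hat{f}_p : \prod_i M_{k_i+p} \rightarrow M_p$
for each function symbol. They must be {\em coherent}: for
$\ls{b} \in M_q^p$,
$$\hat{f}_p(a_1, \ldots, a_n) \comp \ls{b} =
\hat{f}_q(a_1 \comp {\Uparrow^{k_1}} \ls{b}, \ldots,
          a_n \comp {\Uparrow^{k_n}} \ls{b})$$
where ${\Uparrow^k} \ls{b}$ is ${\bf 1}_{k+q}, \ldots, {\bf k}_{k+q}$
followed by $\ls{b} \comp \langle {\bf (k+1)}_{k+q}, \ldots,
{\bf (k+q)}_{k+q} \rangle$.
\end{definition}

\begin{definition}[Denotation]
Let $\phi$ assign elements of $M_0$ to variables and let
$\ls{y} = y_1, \ldots, y_p$. We define
$\den{t}_\phi^{\ls{y}} \in M_p$ by $\den{y_i}_\phi^{\ls{y}} = {\bf i}_p$,
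$\den{z}_\phi^{\ls{y}} = \phi(z) \comp \langle \rangle$ for the other
variables, and
$$\den{f(\ls{x}_1~t_1, \ldots, \ls{x}_n~t_n)}_\phi^{\ls{y}} =
\hat{f}_p(\den{t_1}_\phi^{\ls{x}_1 \ls{y}}, \ldots,
          \den{t_n}_\phi^{\ls{x}_n \ls{y}})$$
We omit $\ls{y}$ when it is empty. Atoms are interpreted in the same
way, with $\ls{y}$ empty. Connectives are classical and quantifiers
range over $M_0$.
\end{definition}

In \cite{DHK} the lists $\ls{x}_i$ are read from right to left, which
is only a difference of notation.

\begin{proposition}
\label{subst}
Let $e$ be an expression. If $\phi(z) = \den{\theta z}_\psi$ for all
$z$, then $\den{\theta e}_\psi = \den{e}_\phi$.
\end{proposition}

\begin{proof}
Let $\ls{w}$ and $\ls{y}$ be disjoint lists of lengths $p$ and $q$,
and let $J_p = \langle {\bf 1}_{p+q}, \ldots, {\bf p}_{p+q} \rangle$.
If no variable of $\ls{y}$ is free in $u$, then
$\den{u}_\psi^{\ls{w}\,\ls{y}} = \den{u}_\psi^{\ls{w}} \comp J_p$, by
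induction on $u$. For variables this follows from the laws of $\Box$,
and for other terms from coherence, as ${\Uparrow^k} J_p = J_{k+p}$.
Taking $p = 0$ gives
$\den{u}_\psi^{\ls{y}} = \den{u}_\psi \comp \langle \rangle$. This is
the variable case of an induction on $t$ showing that
$\den{\theta t}_\psi^{\ls{y}} = \den{t}_\phi^{\ls{y}}$ whenever
$\ls{y}$ is fresh for $\theta$. The other case is immediate, and so is
the extension to atoms. \qed
\end{proof}

\begin{definition}[Standard model]
A binding model is {\em standard} if $M_p$ is the set of all functions
from $A^p$ to $A$, for some set $A = M_0$, with the usual projections
and composition.
\end{definition}

These are the models of the conjecture in \cite{DHK}. In a standard
model, coherence amounts to
$\hat{f}_p(g_1, \ldots, g_n)(\ls{a}) =
\hat{f}_0(g_1(\cdot, \ls{a}), \ldots, g_n(\cdot, \ls{a}))$.
Such a model is therefore given by one arbitrary functional $\hat{f}$
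for each symbol, and $\den{t}_\phi^{\ls{x}}$ is the function
$\ls{a} \mapsto \den{t}_{\phi + \ls{a}/\ls{x}}$. We call it finite
when $A$ is finite.

\begin{definition}[Cover]
A {\em $d$-cover} of a binding model $\cM$ is a standard model $\cA$
with a surjection $\pi : A \rightarrow M_0$ such that
$$\pi(\den{t}_\phi^{\cA}) = \den{t}_{\pi \circ \phi}^{\cM}
\qquad\qquad
\den{F}_\phi^{\cA} = \den{F}_{\pi \circ \phi}^{\cM}$$
for all assignments $\phi$, small terms $t$ and small propositions
$F$. A {\em cover} is an $\infty$-cover. Its {\em fibres} are the sets
$\pi^{-1}(a)$.
\end{definition}

Recall that $\ell(N)$ is the least $s \geq 1$ with $s^s \geq N$. For
finite $N$, it is asymptotic to $\log N / \log\log N$. For infinite
$N$, it is the least cardinal $\lambda$ with $2^\lambda \geq N$.

\section{Examples of models}

We give two models that limit what can be expected from a cover. Both
come from the following familiar construction.

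\begin{example}
\label{termmodel}
Take a language that has a closed term. Let $\sim$ be an equivalence
relation on terms, compatible with the function symbols and closed
under substitution. Let $M_p$ be the set of terms with free variables
among $x_1, \ldots, x_p$, modulo $\sim$. The projections are the
variables and $\Box$ is substitution. The function $\hat{f}_p$ applies
$f$, binding the first $k_i$ variables of the $i$-th argument and
renumbering the others. Coherence is the rule for moving a substitution
under a binder. Hence any interpretation of the predicate symbols gives
a binding model.
\end{example}

\begin{example}
Let $I$ be a set. Take a function symbol $g$ and a predicate symbol $=$
of arity $\langle 0,0 \rangle$, a predicate symbol $R$ of arity
$\langle 1,0 \rangle$ and, for $i \in I$, a function symbol $h_i$ of
arity $\langle 0 \rangle$ and a predicate symbol $P_i$ of arity
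$\langle 1 \rangle$. The theory $T_I$ states that $=$ is an equivalence
relation, together with the universal closures of
$$g(z,y) = z \qquad\qquad R(x~g(g(z,x),y), w) \Leftrightarrow y = w$$
$$h_i(z) = z \qquad P_i(x~h_i(g(z,x))) \qquad
\neg P_i(x~h_j(g(z,x))) \quad (j \neq i)$$
Its atoms have size at most $8$.
\end{example}

\begin{proposition}
\label{lower}
For every cardinal $m \geq 1$, the theory $T_I$ has a binding model
with $|M_0| = m$ in which $=$ denotes the identity. In every standard
model of $T_I$ where $\hat{=}$ has $m$ classes, each class $Z$ satisfies
$|Z|^{|Z|} \geq \max(m, |I|)$.
\end{proposition}

\begin{proof}
Add a set $X$ of $m$ constants, and let $\sim$ be convertibility for
the rules $g(a,b) \rightarrow a$ and $h_i(a) \rightarrow a$, where
$a, b \in X$. These rules terminate and do not overlap, so we may
identify each class with its normal form. Example \ref{termmodel}
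gives $M_0 = X$. Let $\hat{=}$ be the identity. Let $\hat{R}(t,b) = 1$
exactly when $t$ is $g(g(a,x_1),b)$ for some $a \in X$, and
$\hat{P}_i(t) = 1$ exactly when $t$ is $h_i(g(a,x_1))$ for some
$a \in X$. These terms are normal, so all the axioms are valid.

Now let $Z$ be a class in a standard model, and fix $z \in Z$. The
function $\rho = \hat{g}(z, \cdot)$ maps $A$ into $Z$. For each
$y \in A$, the function $\hat{g}(\cdot, y)$ restricts to a map
$\sigma_y : Z \rightarrow Z$. We have
$\hat{R}(\sigma_y \circ \rho, w) = 1$ if and only if $w$ is in the
class of $y$. Thus $\sigma_y$ determines the class of $y$, and there
are at least $m$ maps from $Z$ to $Z$. Likewise each $\hat{h}_j$
restricts to a map from $Z$ to $Z$, and the values
$\hat{P}_i(\hat{h}_j \circ \rho)$ show that these restrictions are
pairwise distinct. \qed
\end{proof}

\begin{example}
Take function symbols $g$ and $\Lambda$ of arities
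$\langle 0,0 \rangle$ and $\langle 1 \rangle$, and a predicate symbol
$P$ of arity $\langle 0 \rangle$. For $n \geq 1$, $0 \leq j \leq n$ and
distinct variables $y_1, \ldots, y_n$, let
$$G^n(y_1, \ldots, y_j) = \Lambda y_{j+1} \cdots \Lambda y_n~
g(y_1, g(y_2, \ldots g(y_{n-1}, y_n) \ldots))$$
In particular $G^1(y_1)$ is $y_1$, and $G^n()$ is closed. The theory
$S$ contains $P(G^n())$ when $n$ is a square and $\neg P(G^n())$
otherwise.
\end{example}

\begin{proposition}
\label{nofinite}
The theory $S$ has a binding model in which $|M_0| = 3$ and every $M_p$
is finite. It has no finite standard model.
\end{proposition}

\begin{proof}
Call the terms $G^n(\ls{y})$ {\em good} and all others {\em bad}.
Subterms of good terms are good. We claim that if $\theta t$ is good,
then so is $t$. This is clear if $t$ is a variable, so suppose it is
not. If $\theta t = G^n(y_1, \ldots, y_n)$, then $t$ is
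$g(z_1, \ldots g(z_{l-1}, z_l) \ldots)$ for some variables $z_i$, which
are distinct because their images are. If
$\theta t = G^n(y_1, \ldots, y_j)$ with $j < n$, then every proper
subterm except the leaves $y_1, \ldots, y_j$ contains a variable bound
above it. So only these leaves can come from $\theta$, and
$t = G^n(z_1, \ldots, z_j)$ with the $z_i$ again distinct. Hence bad
terms remain bad under contexts and substitutions.

Let $\sim$ identify all bad terms. Let it also identify $G^n(\ls{y})$
with $G^{n'}(\ls{y})$ when $n$ and $n'$ both exceed the length $j$ of
$\ls{y}$ and are both squares or both non-squares. For such a term
$t = G^n(\ls{y})$, which begins with $\Lambda$:
\begin{itemize}
\item $g(t,u)$ and $g(u,t)$ are bad,
\item $\Lambda z~t$ is good exactly when $j \geq 1$ and $z = y_j$, and
it is then $G^n(y_1, \ldots, y_{j-1})$,
\item $\theta t$ is good exactly when $\theta$ maps $\ls{y}$ to
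distinct variables, and it is then $G^n(\theta \ls{y})$.
\end{itemize}
These conditions do not depend on $n$, so Example \ref{termmodel}
applies. Besides the bad class, $M_p$ has at most three classes for
each list without repetition over $x_1, \ldots, x_p$, and
$|M_0| = 3$. Letting $\hat{P}$ hold only on the class of $G^1()$ gives
a model of $S$.

In a standard model, define functionals $\Phi_n : A^A \rightarrow A$ by
$$\Phi_1 = \hat{\Lambda} \qquad\qquad
\Phi_{n+1}(\sigma) =
\hat{\Lambda}(a \mapsto \Phi_n(\sigma \circ \hat{g}(a, \cdot)))$$
Then $\den{G^n()} = \Phi_n(\mathrm{id})$. If $A$ is finite, there are
finitely many functionals. As $\Phi_n$ determines $\Phi_{n+1}$, the
truth value of $P(G^n())$ is eventually periodic in $n$. The set of
squares is not. \qed
\end{proof}

\begin{remark}
This example follows the idea behind Courcelle's observation that there
are uncountably many recognizable sets of graphs \cite{Courcelle}. It
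contrasts with the extensional situation: Moreau and Nguy\~{\^e}n
\cite{MN} prove, following Salvati, that locally finite well-pointed
models of the simply typed $\lambda$-calculus recognize no more
languages than finite sets do.
\end{remark}

\section{Translation of binding logic into predicate logic}

An occurrence of a proper subterm $u$ in an expression $e$ is {\em
loose} if every variable occurrence that is free in $u$ is also free
in $e$. We fix variables $z_1, z_2, \ldots$

\begin{definition}[Matrix]
A {\em matrix} of arity $r$ is an expression $\mu$, other than a
variable, whose loose occurrences are, from left to right, exactly
$z_1, \ldots, z_r$. We write $\mu[u_1, \ldots, u_r]$ for
$(u_1/z_1, \ldots, u_r/z_r)\mu$.
\end{definition}

\begin{example}
The term $\Lambda x~g(g(h(y),x),y)$ is $\mu[h(y), y]$, where $\mu$ is
the matrix $\Lambda x~g(g(z_1,x),z_2)$. The matrix of $h(y)$ is
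$h(z_1)$.
\end{example}

\begin{proposition}
\label{unique}
Every expression $e$ other than a variable can be written
$\mu[u_1, \ldots, u_r]$ in a unique way.
\end{proposition}

\begin{proof}
Let $u_1, \ldots, u_r$ be the maximal loose occurrences in $e$. An
occurrence $v$ of a proper subterm that lies in none of them is not
loose. It thus contains a variable occurrence that is free in $v$ and
bound in $e$. This variable occurrence is outside the $u_j$, since they
are loose. Hence $v$ is still not loose when the $u_j$ are replaced by
the $z_j$, and this replacement gives a matrix.

Conversely, in $\mu[u_1, \ldots, u_r]$ the $u_j$ are loose because
substitution avoids capture. The other proper subterms coming from
$\mu$ keep the variable occurrence that prevents them from being loose.
So the $u_j$ are the maximal loose occurrences. \qed
\end{proof}

\begin{definition}[Translation]
The language $\cL^\flat$ of predicate logic without equality has a
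symbol $\mu$ of arity $r$ for each matrix $\mu$ of arity $r$. It is a
function symbol if the matrix is a term and a predicate symbol
otherwise. We set
$$x^\flat = x \qquad\qquad
\mu[u_1, \ldots, u_r]^\flat = \mu(u_1^\flat, \ldots, u_r^\flat)$$
and let the translation commute with connectives and quantifiers.
\end{definition}

Notice that $|\cL^\flat| \leq |\cL| + \aleph_0$. The translation of a
small expression has at most $d$ nodes and uses only small matrices.

\begin{proposition}
\label{iso}
The translation is a bijection on terms and on propositions. It
preserves free variables and commutes with substitution. A sequent
$\Gamma \vdash \Delta$ is provable in binding logic if and only if
$\Gamma^\flat \vdash \Delta^\flat$ is provable in predicate logic.
\end{proposition}

\begin{proof}
Bijectivity follows from Proposition \ref{unique}. The free variables
of $\mu[\ls{u}]$ are those of $\ls{u}$, and
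$\theta(\mu[\ls{u}]) = \mu[\theta \ls{u}]$, which gives the second
assertion by induction. The deduction rules mention only connectives,
quantifiers, free variables and substitution. Hence the translation and
its inverse both map proofs to proofs. \qed
\end{proof}

\begin{remark}
Matrices are an old device. They are the $\varepsilon$-types of the
$\varepsilon$-calculus (see \cite{Zach}), and loose subterms are the
free expressions of Hughes \cite{Hughes}. Here they replace the sorts
and explicit substitutions used in \cite{DHK}. By Proposition
\ref{iso}, unification, skolemization and proof search, whose study is
left open there, can be carried out on the translation by the usual
first-order methods.
\end{remark}

We call {\em structure} a model of $\cL^\flat$ in predicate logic. A
binding model $\cM$ gives a structure $\cM^\flat$ with domain $M_0$, by
setting $\hat{\mu}(a_1, \ldots, a_r) =
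\den{\mu}_{a_1/z_1, \ldots, a_r/z_r}$.

\begin{proposition}
\label{flat}
Every term or proposition has the same denotation in $\cM$ as its
translation in $\cM^\flat$.
\end{proposition}

\begin{proof}
By Proposition \ref{subst}, $\den{\mu[u_1, \ldots, u_r]}_\phi =
\hat{\mu}(\den{u_1}_\phi, \ldots, \den{u_r}_\phi)$. We conclude by
induction. \qed
\end{proof}

\section{Separating structures}

\begin{definition}[Polynomial]
Let $\cB$ be a structure with domain $B$, and let $k \leq d$ be an
integer. A {\em polynomial} in $x_1, \ldots, x_k$ is a finite ordered
tree with at most $d$ nodes such that
\begin{itemize}
\item each leaf is one of these variables or an element of $B$,
\item each internal node is labelled by a small function symbol of
$\cL^\flat$ of the right arity, and has a variable below it.
\end{itemize}
It induces a function from $B^k$ to $B$. The structure is {\em
$d$-separating} if, for each $k$, distinct polynomials induce distinct
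functions.
\end{definition}

A {\em projection} between structures is a surjection that commutes
with the function symbols and preserves the truth values, $0$ and $1$,
of the predicate symbols. As there is no built-in equality, it
preserves the truth value of every proposition.

It is easy to find a large separating structure that projects onto a
given one: take the terms of $\cL^\flat$ over enough variables, and
test polynomials on fresh variables. This is sufficient for
completeness. To bound the fibres, we must do without fresh elements.

\begin{proposition}
\label{key}
There are cardinals $K_d$, with $K_\infty = \aleph_0$ and
$K_d = d^{O(d)}$ finite for finite $d$, that have the following
property. Let $\cN$ be a structure with domain $X$, and $D$ a non-empty
set. Suppose that the number of small matrices and the cardinal
$|X|(1 + K_d |D|)$ are both at most $|D|^{|D|}$. Then there is a
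$d$-separating structure with domain $X \times C$, where
$|C| = 1 + K_d |D|$, for which the first coordinate is a projection
onto $\cN$.
\end{proposition}

The second coordinate will carry a token from the variables of a
polynomial to its root. The token records the shape of the polynomial
and reads one piece of one label on its way. Its colour distinguishes
it from the tokens carried by the constant leaves.

\begin{proof}
{\em Colours.} We need a set of colours with an irreflexive and
antisymmetric relation, {\em beats}, such that for every finite set of
at most $2d$ colours, some colour beats them all. For $d = \infty$,
take $\mathbb{N}$ with $>$. For finite $d$, this is a theorem of
Erd\H{o}s \cite{Erdos}: if each pair among $n$ colours is oriented at
random, the property fails with probability at most
$\binom{n}{2d}(1 - 4^{-d})^{n-2d}$, which is less than $1$ for some
$n = 2^{O(d)}$.

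\smallskip\noindent
{\em Shapes and probes.} A {\em shape} is a finite ordered tree with at
most $d$ nodes, whose leaves are variables $x_l$ with $l \leq d$ or
{\em holes}, and in which the root and all internal nodes have a
variable at or below them. A polynomial containing a variable has a
shape, obtained by erasing the labels of internal nodes and turning
elements into holes. A {\em probe} is a triple $(u,w,i)$, where $u$ is
a shape, $w$ is an internal node of $u$, and $i$ is either $0$ or the
index of a child of $w$ that is a hole. In a polynomial of shape $u$,
it {\em designates} the symbol at $w$ if $i = 0$, and otherwise the
element in that hole. Probes exist since $d \geq 2$. We write $u_w$ for
the subtree of $u$ at $w$.

Let $K_d$ be the number of triples formed by a colour, a probe and a
shape. It has the announced size.

\smallskip\noindent
{\em The domain.} A {\em token} is a quadruple $(\gamma, q, v, b)$
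formed by a colour, a probe, a shape and a {\em payload} $b \in D$. Let
$C$ consist of the tokens and one more element $*$, and let
$B = X \times C$. By hypothesis, there are injections into $D^D$ from
the set of small matrices and from $B$. We write both as $\code$.

\smallskip\noindent
{\em The operations.} Predicate symbols are interpreted through the
first coordinate. Let $\mu$ be a function symbol of arity $n$ and
$a_1, \ldots, a_n \in B$. The first coordinate of
$\hat{\mu}(a_1, \ldots, a_n)$ is computed in $\cN$. Thus we have a
projection, whatever the second coordinate is.

Consider the colours of the tokens carried by $a_1, \ldots, a_n$. At
most one of these colours beats all the other ones. If none does, in
particular if there is no token, or if $\mu$ is not small, the second
coordinate is $*$. Otherwise let $\gamma$ be this colour, and call {\em
active} the arguments of colour $\gamma$. If $a_l$ is active, let $v_l$
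and $b_l$ be its shape and payload. If it is not, let $v_l$ be a hole.
Let $v$ be the tree with immediate subtrees $v_1, \ldots, v_n$. If $v$
has more than $d$ nodes, the second coordinate is $*$.

In the remaining case, let $a_j$ be the first active argument and
$q = (u,w,i)$ its probe. Put $a_0 = \mu$. The second coordinate is
$(\gamma, q, v, b')$, where
\begin{enumerate}
\item[(a)] $b' = \code(a_i)(b_j)$ if $v = u_w$,
\item[(b)] $b' = b_l$ if $v = u_{w'}$ for a strict ancestor $w'$ of
$w$, and $w$ lies in the $l$-th subtree of $w'$,
\item[(c)] $b' = b_j$ otherwise.
\end{enumerate}
The subtrees along a branch of $u$ have different sizes, so this is
unambiguous. In case (b), $v_l$ is not a hole, so $a_l$ is active and
$b_l$ is defined.

\smallskip\noindent
{\em Evaluation.} Let $p$ be a polynomial containing a variable, and
let $\gamma$ beat all the colours carried by its constant leaves. Fix
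$o \in X$, a probe $q$ and $b \in D$. Give each variable $x_l$ the
value $(o, (\gamma, q, x_l, b))$.

By induction, each subtree of $p$ that contains a variable evaluates to
an element whose token has colour $\gamma$, probe $q$, and the shape of
this subtree. Indeed, at an internal node, the children containing a
variable have colour $\gamma$, and there is at least one. The other
children are constant leaves, which carry $*$ or a colour beaten by
$\gamma$. So the active arguments are exactly the children containing a
variable.

Suppose moreover that $q = (u,w,i)$, where $u$ is the shape of $p$, and
let $a$ be the label it designates. The subtrees strictly below $w$ are
smaller than $u_w$, so only case (c) is used in them and their payload
is $b$. At $w$, case (a) gives the payload $\code(a)(b)$. At each
ancestor of $w$, case (b) copies it. The payload of the value of $p$ is
therefore $\code(a)(b)$.

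\smallskip\noindent
{\em Separation.} Let $p \neq p'$ be polynomials. If both are elements
of $B$, there is nothing to prove. Otherwise choose $\gamma$ beating
the colours of the constant leaves of both, of which there are at most
$2d$, and evaluate as above. If just one of $p$ and $p'$ contains a
variable, only its value has colour $\gamma$. If both do and their
shapes differ, their values carry different shapes. If they have the
same shape, some probe $q$ designates different labels $a$ and $a'$ in
them. Choose $b$ with $\code(a)(b) \neq \code(a')(b)$. The two values
then have different payloads. \qed
\end{proof}

\section{Relating models}

We now turn separating structures into standard models. For a term $t$
of $\cL$ and an assignment $\phi$ in a structure $\cB$, we write
$\{\ls{x}~t\}_\phi$ for the function
$\ls{b} \mapsto \den{t^\flat}_{\phi + \ls{b}/\ls{x}}$.

\begin{definition}[Extensional structure]
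\label{ext}
A structure is {\em $d$-extensional} if, for all small expressions
$$e = f(\ls{x}_1~t_1, \ldots, \ls{x}_n~t_n) \qquad\qquad
e' = f(\ls{x}_1~t'_1, \ldots, \ls{x}_n~t'_n)$$
and all assignments $\phi$ and $\phi'$ such that
$\{\ls{x}_i~t_i\}_\phi = \{\ls{x}_i~t'_i\}_{\phi'}$ for every $i$, we
have $\den{e^\flat}_\phi = \den{e'^\flat}_{\phi'}$.
\end{definition}

\begin{proposition}
\label{sepext}
A $d$-separating structure is $d$-extensional.
\end{proposition}

\begin{proof}
We may suppose that no variable of the lists $\ls{x}_i$ is free in $e$
or $e'$. In $t_i^\flat$, replace each maximal subterm containing no
variable of $\ls{x}_i$ by its value under $\phi$. We obtain a
polynomial $p_i$ in $\ls{x}_i$ that induces $\{\ls{x}_i~t_i\}_\phi$. By
separation, the same operation applied to $(t'_i)^\flat$ and $\phi'$
gives the same polynomial.

Replace the constant leaves of $p_1, \ldots, p_n$ by pairwise distinct
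fresh variables, and let $\chi$ assign to each of these variables the
element it replaces. By Proposition \ref{iso}, the results are the
translations of terms $s_1, \ldots, s_n$, and $t_i = \theta s_i$, where
$\theta$ maps each fresh variable to the term whose translation stood
at its place. No variable of the lists $\ls{x}_i$ is free in these
terms. Hence $e = \theta e_0$, where
$e_0 = f(\ls{x}_1~s_1, \ldots, \ls{x}_n~s_n)$. The free variables $z$
of $e_0$ are the fresh ones, and
$\den{(\theta z)^\flat}_\phi = \chi(z)$. As the translation commutes
with substitution, $\den{e^\flat}_\phi = \den{e_0^\flat}_\chi$. In the
same way, $\den{e'^\flat}_{\phi'} = \den{e_0^\flat}_\chi$. \qed
\end{proof}

\begin{proposition}
\label{realize}
If $\cB$ is $d$-extensional, there is a standard model $\cA$ with the
same domain in which every small term or proposition has the same
denotation as its translation in $\cB$.
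\end{proposition}

\begin{proof}
Let $f$ be a function or predicate symbol and $g_1, \ldots, g_n$
functions of the right arities. Suppose there are a small expression
$e = f(\ls{x}_1~t_1, \ldots, \ls{x}_n~t_n)$ and an assignment $\phi$
with $g_i = \{\ls{x}_i~t_i\}_\phi$ for all $i$. We then set
$\hat{f}(g_1, \ldots, g_n) = \den{e^\flat}_\phi$, which does not depend
on the choice of $e$ and $\phi$ by extensionality. Otherwise we choose
the value arbitrarily.

We show $\den{e}_\phi^{\cA} = \den{e^\flat}_\phi^{\cB}$ for all $\phi$,
by induction on the small expression $e$. Variables are immediate. In
the other case the $t_i$ are small, so the induction hypothesis gives
$\den{t_i}_\phi^{\ls{x}_i} = \{\ls{x}_i~t_i\}_\phi$, and the definition
of $\hat{f}$ applies. Connectives and quantifiers have the same meaning
on both sides. \qed
\end{proof}

We can now prove the two theorems.

\begin{theorem}[Covering]
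\label{covering}
Let $\cM$ be a binding model of $\cL$ and $N = |M_0| + |\cL|$.
\begin{enumerate}
\item For each infinite cardinal $\lambda \geq \ell(N)$, the model
$\cM$ has a cover whose fibres have cardinal $\lambda$.
\item If $N$ and $d$ are finite, $\cM$ has a $d$-cover whose fibres
have at most $c_d\,\ell(N)$ elements, where $c_d = d^{O(d)}$ depends
only on $d$.
\item For each cardinal $m \geq 1$ and each set $I$, there is such a
model, with $|M_0| = m$ and $|\cL| = 2|I| + 3$, in which every fibre of
every $8$-cover has at least $\ell(N)$ elements if $N$ is infinite, and
at least $\ell(N) - 2$ elements if $N$ is finite.
\item There is such a model, with $\cL$ and all the $M_p$ finite, that
has no finite cover.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that Proposition \ref{key} applies to $\cM^\flat$ and a set
$D$. By Propositions \ref{sepext} and \ref{realize}, the resulting
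structure gives a standard model on $M_0 \times C$. By Proposition
\ref{flat}, the first coordinate makes it a $d$-cover of $\cM$, with
fibres of cardinal $1 + K_d|D|$. It remains to choose $D$.

For the first part, take $d = \infty$ and $|D| = \lambda$. The number
of matrices is at most $|\cL| + \aleph_0$, and both this cardinal and
$|M_0| \cdot \lambda$ are at most $\lambda^\lambda$.

For the second part, let $s = \ell(N)$, $h = \max(2K_d, (2d+1)^d)$ and
$|D| = hs$. In prefix notation, a small matrix is a word of at most $d$
letters over $\cL$ and $2d$ variables. So there are at most
$(|\cL| + 2d + 1)^d \leq (2d+1)^d N^d$ small matrices. As $h \geq d
\geq 2$ and $s^s \geq N$, the number $|D|^{|D|} = h^{hs} s^{hs}$ is at
least
$$h N^d \geq (2d+1)^d N^d \qquad \mbox{and} \qquad
h^2 N s \geq 2 K_d h s N \geq |M_0|(1 + K_d|D|)$$
Thus Proposition \ref{key} applies, and we can take $c_d = 2 K_d h$.

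For the third part, take the model of Proposition \ref{lower}. An
$8$-cover is a standard model of $T_I$ whose classes are its fibres. A
fibre of cardinal $s$ thus satisfies $s^s \geq \max(m, |I|)$. If $N$ is
infinite, this maximum is $N$. If $N$ is finite, then
$(s+2)^{s+2} \geq 9 s^s \geq m + 2|I| + 3 = N$.

The last part is Proposition \ref{nofinite}. \qed
\end{proof}

\begin{theorem}[Soundness and Completeness]
\label{complete}
Let $\Gamma$ and $\Delta$ be sets of closed propositions, and let $A$
be any infinite set with $|A| \geq |\cL|$. The following are
equivalent:
\begin{enumerate}
\item the sequent $\Gamma \vdash \Delta$ is provable in binding logic,
\item every binding model of $\Gamma$ validates a proposition of
$\Delta$,
\item every standard model of $\Gamma$ with domain $A$ validates a
proposition of $\Delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement implies the second by Propositions \ref{iso} and
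\ref{flat} and the soundness of predicate logic. The second implies the
third trivially. Suppose that the sequent is not provable. Then neither
is $\Gamma^\flat \vdash \Delta^\flat$. By the theorems of G\"odel and
L\"owenheim--Skolem, some structure $\cN$ of cardinal at most $|A|$
validates all of $\Gamma^\flat$ and none of $\Delta^\flat$. Proposition
\ref{key}, with $d = \infty$ and $D = A$, gives a separating structure
of cardinal $|A|$ that projects onto $\cN$. Propositions \ref{sepext}
and \ref{realize} turn it into a standard model that validates all of
$\Gamma$ and none of $\Delta$. \qed
\end{proof}

The equivalence of the first two statements is the theorem of
\cite{DHK}. The third gives their conjecture without its hypothesis.
For a countable language, the single domain $\mathbb{N}$ is enough.
Theorem \ref{covering} gives more precise information on the size of
models.

\begin{corollary}
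Let $\kappa$ be infinite and $|\cL| \leq 2^\kappa$. A theory has a
standard model of cardinal $\kappa$ if and only if it has a binding
model with $|M_0| \leq \kappa$. A finite theory has a finite standard
model if and only if it has a binding model with $M_0$ finite.
\end{corollary}

\begin{proof}
Use the first part of Theorem \ref{covering} with $\lambda = \kappa$.
For a finite theory, use the second part, in the language of the
symbols that occur in it and with $d$ bounding the size of its atoms.
The converses are trivial. \qed
\end{proof}

One may also read the conjecture as asking that $=$ denote the
identity. Its hypothesis is then necessary and sufficient, as the
following form of Sch\"onbrunner's theorem \cite{Sch} shows. Let $E$
state that $=$ is an equivalence relation and contain, for all $e$ and
$e'$ as in Definition \ref{ext} with $d = \infty$, the universal
closure of
$$(\fa \ls{x}_1~t_1 = t'_1) \wedge \cdots \wedge
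(\fa \ls{x}_n~t_n = t'_n) \Rightarrow e = e'$$
where $e = e'$ is replaced by $e \Leftrightarrow e'$ for atoms.

\begin{proposition}
A binding model $\cM$ validates $E$ if and only if it validates the
same closed propositions as some standard model in which $=$ denotes
the identity. The domain of this model can be taken to be the quotient
of $M_0$ by $\hat{=}$.
\end{proposition}

\begin{proof}
Such standard models clearly validate $E$. Conversely, suppose that
$\cM$ validates $E$. Renaming the free variables of $e'$ apart from
those of $e$, we see that $\cM^\flat$ satisfies Definition \ref{ext}
when elements are compared by $\hat{=}$ and functions pointwise by
$\hat{=}$. Taking $e' = e$, an induction on $e$ shows that equivalent
assignments give equivalent values to terms and equal values to atoms.
Applied to matrices, this says that $\hat{=}$ is a congruence of
$\cM^\flat$. The quotient structure is $\infty$-extensional, the
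quotient map is a projection, and the matrix $z_1 = z_2$ denotes the
identity. We conclude by Proposition \ref{realize}. \qed
\end{proof}

\begin{remark}
Identity can be kept without extensionality if quantifiers are
restricted. In the proof of Proposition \ref{key}, $X \times \{*\}$ is
a substructure isomorphic to $\cN$, and separation does not involve the
predicate symbols. So if $=$ denotes the identity in $\cM$, we may let
it denote the identity on the whole of $M_0 \times C$. We obtain a
standard model in which the truth values of $\cM$ are recovered by
letting free and quantified variables range over $M_0 \times \{*\}$.
\end{remark}

\begin{remark}
Theorem \ref{complete} does not survive the extension, suggested in
\cite{DHK}, by quantifiers over $M_1$. The axiom
$\fa Y \fa x~(\alpha(\lambda Y, x) = Y(x))$ holds in the model of
$\lambda$-terms modulo $\beta$, given by Example \ref{termmodel}. It
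fails in every standard model where $\hat{=}$ is an equivalence
relation with at least two classes. Indeed, following Cantor, choose
$Y$ such that $Y(a)$ is never equivalent to $\hat{\alpha}(a,a)$, and
take $x = \hat{\lambda}(Y)$. By contrast, the scheme $\beta$, with one
axiom for each term, has such a standard model on $\mathbb{N}$.
\end{remark}

\section*{Conclusion}

Binding logic is complete for ordinary functions and functionals,
whether or not the theory is extensional. Intensional functions are
thus not needed for completeness. What they provide is smaller domains,
and we have measured the saving. It is a factor $\ell(N)$ for infinite
models and of order $\log N / \log\log N$ for finite models of a finite
theory. For an infinite theory, it can be the difference between a
finite and an infinite domain.

We have not determined the best constant $c_d$ in the finite case. Our
proof gives $d^{O(d)}$. It cannot be bounded independently of $d$:
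otherwise one of finitely many standard models would be a $d$-cover of
the model of Proposition \ref{nofinite} for infinitely many $d$, and
hence a finite model of $S$. Its exact growth remains open.

\end{document}
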